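\documentclass[final,3p,times,11pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bL}{\mathbf{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\hl}{\hat{\ell}}
\newcommand{\one}[1]{\mathbb{I}\left(#1\right)}
\newcommand{\Prn}{\Pr\nolimits}
\DeclareMathOperator{\Exp}{\mathbf{E}}
\DeclareMathOperator{\Regret}{R}
\newcommand{\wcRegret}{\bar{\mathrm{R}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{pinsker}{Pinsker's inequality}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Classification of\\ Two-Outcome Partial-Monitoring Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a partial-monitoring game, a learner competes with the best fixed action
while seeing only indirect signals about the outcomes that determine its losses.
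Antos, Bart\'ok, P\'al and Szepesv\'ari proved that a non-degenerate game with
two outcomes has minimax regret $0$, $\widetilde\Theta(\sqrt T)$,
$\Theta(T^{2/3})$ or $\Theta(T)$, and determined which rate belongs to which game.
We give a short proof of this theorem.
Both non-trivial upper bounds come from ordinary exponential weights with a fixed
exploration rate: the weights are always unimodal, and this alone keeps the
variance of the loss estimates under control in easy games.
All three lower bounds come from one trade-off between regret and the number of
observed outcomes.
The proof loses no logarithmic factor in $T$, covers degenerate games, and quotes
only Pinsker's inequality.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{section:introduction}

Partial monitoring is a model of repeated decisions in which what an action costs
and what it reveals are specified separately.
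A \emph{learner} picks actions, an \emph{opponent} picks outcomes, and two known
matrices turn each pair into a loss and a signal.
Only the signal is shown.
The learner is judged by its \emph{regret}, the amount by which its total loss over
$T$ rounds exceeds that of the best single action.
Since informative actions may be expensive, the smallest regret that can be
guaranteed grows at different rates in different games.

For games with two outcomes, these rates were determined by Antos, Bart\'ok, P\'al
and Szepesv\'ari~\cite{ABPS}.
The purpose of this paper is to show that their theorem needs very little beyond
the textbook analysis of exponential weights.

\subsection{Previous Results}

Piccolboni and Schindelhauer~\cite{PS} identified the finite games in which
sublinear regret is possible.
Cesa-Bianchi, Lugosi and Stoltz~\cite{CLS06} obtained $O(T^{2/3})$ regret in these
games and exhibited one in which this rate is optimal.
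The two-outcome classification~\cite{ABPS} followed.
Its most demanding part is the $\widetilde O(\sqrt T)$ bound for the so-called easy
games.
This is proved with a binary tree of two-action learners that are restarted when a
frequency estimate crosses a threshold.
The analysis counts the restarts, applies a martingale concentration inequality,
and proceeds by induction on the depth of the tree.
The three lower bounds have separate proofs, and the $O(T^{2/3})$ bound is taken
from~\cite{CLS06}.

The classification has since been extended to any number of outcomes, and the bound
for easy games has been reproved in three main ways.
Foster and Rakhlin~\cite{FR} (see also~\cite{BFPRS}) run one learner for each
neighborhood of actions and combine these through the stationary distribution of a
Markov chain.
Lattimore and Szepesv\'ari~\cite{LS-clean} simplified this method and extended it to
degenerate games.
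In~\cite{LS-info} the same authors removed the logarithmic factor in $T$.
They pass to a Bayesian problem by a minimax theorem, and apply an
information-theoretic analysis to a posterior that has been reshaped by a ``water
transfer'' operator so that it increases along the edges of a tree.
In~\cite{LS-opt} they made this constructive: the exponential weights are corrected
in each round by solving a convex program, whose value is bounded using a minimax
theorem and water transfer.
The proofs in~\cite{LS-info,LS-opt} are the simplest we know of that give
$O(\sqrt T)$.

The algorithm closest to ours is \textsc{RelExp3}~\cite[Section~4]{LS-clean},
designed for a class that contains the non-degenerate easy games with two outcomes.
It combines exponential weights with an adaptive exploration scheme, and measures
losses relative to the action of largest weight.
We borrow the latter device in our analysis.
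In a similar spirit to the present paper, Balagopalan et al.~\cite{BQJZ} recently
showed that a standard bandit rule, inverse gap weighting, works unmodified in
locally observable contextual games.
Their outcomes are stochastic, whereas ours are adversarial.

\subsection{Our Results}

We prove the whole classification theorem of~\cite{ABPS}, with $\Theta(\sqrt T)$ in
place of $\widetilde\Theta(\sqrt T)$ and without the non-degeneracy assumption.
Both strengthenings are known~\cite{LS-clean,LS-info}; the contribution is the proof.

The new step is Lemma~\ref{lem:unimodal}.
With the usual importance-weighted estimates, exponential weights are unimodal along
the chain of non-dominated actions.
Thus the kind of monotonicity that water transfer is built to create is present from
the start.
In an easy game it implies, in one line, that the probability of observing the
outcome is at least half of the weight lying outside the mode.
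This is exactly what the standard regret bound requires.
We therefore need no local learners, restarts, concentration inequalities, minimax
theorem, or adaptive exploration.
With different parameters, the same algorithm and the same bound handle the hard
games.

For the lower bounds we use the familiar change-of-measure
method~\cite{ACFS,CLS06,ABPS}.
We choose the size of the perturbation according to how often the given algorithm
observes the outcome.
One calculation then yields all three rates, for every $T\ge1$.

\section{Basic Definitions and Notations}
\label{section:definitions}

Write $\underline{n}=\{1,\dots,n\}$.
A two-outcome game $G=(\bL,\bH)$ consists of a real \emph{loss matrix}
$\bL=(\ell_{i,j})$ and a \emph{feedback matrix} $\bH=(h_{i,j})$ of symbols, indexed
by actions $i\in\underline{N}$ and outcomes $j\in\{1,2\}$.
The learner knows $G$ and the horizon $T$.
The opponent fixes outcomes $J_1,\dots,J_T$ in advance.
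In round $t$, the learner's algorithm $A$ selects an action $I_t$, using the earlier
feedback and its own randomness, and is shown $h_{I_t,J_t}$.
The \emph{worst-case expected regret} of $A$ and the \emph{minimax regret} of $G$ are
\[
 \wcRegret_T(A,G)=\max_{J_1,\dots,J_T}
 \Exp\left[\sum_{t=1}^T\ell_{I_t,J_t}-\min_{i\in\underline{N}}\sum_{t=1}^T\ell_{i,J_t}\right],
 \qquad
 \Regret_T(G)=\inf_A\wcRegret_T(A,G)\;.
\]
An increasing affine transformation of the losses multiplies all regrets by a
positive constant, so we assume that $\ell_{i,j}\in[0,1]$.
Then $0\le\Regret_T(G)\le T$, where the first inequality is seen from a constant
outcome sequence.

Action $i$ is \emph{revealing} if $h_{i,1}\ne h_{i,2}$, and $\RR$ is the set of
revealing actions.
A revealing action tells the learner the outcome, and any other action tells it
nothing.
For $\theta\in[0,1]$, thought of as the frequency of outcome~$2$, put
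\[
 f_i(\theta)=(1-\theta)\ell_{i,1}+\theta\ell_{i,2}\;,\qquad
 f(\theta)=\min_{i\in\underline{N}}f_i(\theta)\;,\qquad
 \Delta_i(\theta)=f_i(\theta)-f(\theta)\;.
\]
We say that $i$ is \emph{optimal at} $\theta$ if $\Delta_i(\theta)=0$.

\section{Characterization of Games with Two Outcomes}
\label{section:characterization}

The function $f$ is concave and piecewise linear.
Let $K$ be the number of its maximal linear pieces.

\begin{definition}
A \emph{breakpoint} is one of the $K-1$ points of $(0,1)$ at which two pieces of $f$
meet.
It is \emph{blind} if no revealing action is optimal there.
The \emph{chain} is obtained by choosing, for each piece from left to right, an
action that is optimal on the whole piece, and choosing a revealing one whenever
possible.
\end{definition}

\begin{theorem}[Classification]
\label{theorem:classification}
Every game $G$ with finitely many actions and two outcomes satisfies
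\[
 \Regret_T(G)=
 \begin{cases}
  0\quad\text{for all $T$}, & \text{if $K=1$ (trivial);}\\
  \Theta(\sqrt T), & \text{if $K\ge2$ and no breakpoint is blind (easy);}\\
  \Theta(T^{2/3}), & \text{if some breakpoint is blind and $\RR\ne\emptyset$ (hard);}\\
  \Theta(T), & \text{if $K\ge2$ and $\RR=\emptyset$ (hopeless).}
 \end{cases}
\]
\end{theorem}

Let us check that this contains Theorem~2 of~\cite{ABPS}.
In that paper, action $i$ is \emph{non-dominated} if, at some $\theta$, the line
$f_i$ is strictly below all the lines $f_{i'}\ne f_i$.
Since lines are continuous and distinct lines meet at most once, this means that
$f_i$ forms a piece of $f$.
So our $K$ and our chain are the ones used there.
A game is \emph{non-degenerate} if each revealing action that is optimal somewhere is
non-dominated.
The theorem of~\cite{ABPS} is stated for such games, and in place of ``no breakpoint
is blind'' it has the \emph{separation condition}: of any two consecutive actions in
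the chain, at least one is revealing.
Separation clearly excludes blind breakpoints.
Conversely, in a non-degenerate game, a revealing action that is optimal at a
breakpoint forms one of the two adjacent pieces, so the chain action of that piece is
revealing.
Hence the two conditions agree on non-degenerate games.

If $K=1$, one action is optimal at both $\theta=0$ and $\theta=1$, and always playing
it gives zero regret.
The upper bound for hopeless games is $\Regret_T(G)\le T$.
The other two upper bounds are proved in Section~\ref{section:upper}, and the three
lower bounds in Section~\ref{section:lower}.

\section{An Example}
\label{section:example}

The following family, taken from~\cite{LS-clean,LS-opt}, illustrates both the theorem
and the idea of the proof.

\begin{example}[Paying for the Label]
The learner either guesses the outcome and sees nothing, or pays $\kappa\in[0,1]$ and
sees it:
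\[
 \bL=\begin{pmatrix}0&1\\ \kappa&\kappa\\ 1&0\end{pmatrix},\qquad
 \bH=\begin{pmatrix}\ast&\ast\\ 1&2\\ \ast&\ast\end{pmatrix},\qquad
 f(\theta)=\min(\theta,\kappa,1-\theta)\;.
\]
The game is trivial for $\kappa=0$, easy for $0<\kappa\le1/2$, and hard for
$\kappa>1/2$.
Without the second action it is hopeless.
Up to scaling and relabeling, $\kappa=1/2$ is the degenerate example left open
in~\cite{ABPS}.

In the easy range, the dangerous distributions over actions are those close to
$q=(1/2,0,1/2)$, which are undecided and yet almost never observe the outcome.
Such distributions motivate the correction step of~\cite{LS-opt}.
Suppose, however, that $q(k)\propto\exp(-a\ell_{k,1}-b\ell_{k,2})$ with $a,b\ge0$.
Then $\kappa\le1/2$ gives $q(2)\ge\sqrt{q(1)q(3)}$, so the danger never arises.
\end{example}

\section{Upper Bounds for Easy and Hard Games}
\label{section:upper}

In this section $K\ge2$, and $r$ is a fixed revealing action.

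\subsection{The algorithm}

Whenever two consecutive actions of the chain are both non-revealing but their
breakpoint is not blind, insert between them a revealing action that is optimal at
that breakpoint.
(Nothing is inserted in a non-degenerate game.)
The line of an inserted action touches $f$ from above at the breakpoint, and by the
choice of the chain it forms neither adjacent piece.
Its slope therefore lies strictly between the slopes of these pieces.
Thus the slopes strictly decrease along the resulting list.
Renumber the actions so that the list is $1,\dots,n$, with slopes $s_1>\dots>s_n$.
It has the following properties.
\begin{enumerate}
\item[(P1)] At every $\theta\in[0,1]$, some action in $\underline{n}$ is optimal.
\item[(P2)] If no breakpoint is blind, then each pair $\{k,k+1\}\subseteq\underline{n}$
 contains a revealing action.
\item[(P3)] For every $\theta\in[0,1]$ there is $m\in\underline{n}$ with
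 $f_1(\theta)\ge\dots\ge f_m(\theta)\le\dots\le f_n(\theta)$.
\end{enumerate}
The first two hold by construction.
For the third, note that $k$ and $k+1$ are both optimal at a breakpoint $\rho_k$,
where $\rho_1\le\dots\le\rho_{n-1}$.
Hence
\[
 f_{k+1}(\theta)-f_k(\theta)=(s_k-s_{k+1})(\rho_k-\theta)\;,
\]
which is negative as long as $\rho_k<\theta$ and non-negative afterwards.

The algorithm has parameters $0<\eta\le\gamma\le1$.
In round $t$ it does the following.
\begin{enumerate}
\item Form the distribution
 $q_t(k)\propto\exp\bigl(-\eta\sum_{\tau<t}\hl_\tau(k)\bigr)$ on $\underline{n}$.
\item With probability $\gamma$ play $I_t=r$, and otherwise draw $I_t$ from $q_t$.
 Writing $q_t(\RR)$ for the total weight of the revealing actions, the probability of
 seeing the outcome is
 \[
  p_t=\gamma+(1-\gamma)q_t(\RR)\ \ge\ \max\bigl(\gamma,\,q_t(\RR)\bigr)\;.
 \]
\item Set $\hl_t(k)=\one{I_t\in\RR}\,\ell_{k,J_t}/p_t$ for all $k\in\underline{n}$.
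\end{enumerate}
This is the label efficient forecaster of~\cite{CLS05}, except that it also uses the
outcomes it happens to see when not exploring.
As in learning with side observations~\cite{MS}, it then divides by the total
probability of an observation.
A round takes $O(n)$ arithmetic operations.

\subsection{Proof of the upper bounds}

\begin{theorem}
\label{theorem:upper}
Let $K\ge2$ and $\RR\ne\emptyset$.
Then $\Regret_T(G)\le3T^{2/3}(\ln n)^{1/3}$ for all $T\ge1$.
If no breakpoint is blind, then also $\Regret_T(G)\le2\sqrt{3T\ln n}$.
\end{theorem}

We use two lemmas.
The first is the standard second-order bound for exponential weights~\cite{ACFS},
with the losses centered at the heaviest action as in~\cite{LS-clean}.

\begin{lemma}
\label{lem:weights}
On every outcome sequence, the expected regret of the algorithm is at most
\[
 \gamma T+\frac{\ln n}{\eta}
 +\eta\sum_{t=1}^T\Exp\left[\frac{1-\max_kq_t(k)}{p_t}\right].
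\]
\end{lemma}

\begin{proof}
Fix the outcomes.
By (P1), applied to the frequency of outcome $2$, there is a best action in hindsight
$k^*\in\underline{n}$.
Let $m_t$ be the first maximizer of $q_t$, and put $z_t(k)=\hl_t(k)-\hl_t(m_t)$.
A shift common to all actions does not affect the update, so
$q_{t+1}(k)=q_t(k)e^{-\eta z_t(k)}/\langle q_t,e^{-\eta z_t}\rangle$, where
$\langle q,g\rangle=\sum_kq(k)g(k)$.
Moreover, $|\eta z_t(k)|\le\eta/\gamma\le1$.
Using $\ln u\le u-1$, and $e^{-x}\le1-x+x^2$ for $|x|\le1$, we get
\[
 -\eta z_t(k^*)-\ln\frac{q_{t+1}(k^*)}{q_t(k^*)}
 =\ln\langle q_t,e^{-\eta z_t}\rangle
 \le-\eta\langle q_t,z_t\rangle+\eta^2\langle q_t,z_t^2\rangle\;.
\]
Since $q_1(k^*)=1/n$ and $q_{T+1}(k^*)\le1$, summing over $t$ gives
\begin{equation}
\label{eq:weights}
 \sum_{t=1}^T\bigl(\langle q_t,z_t\rangle-z_t(k^*)\bigr)
 \le\frac{\ln n}{\eta}+\eta\sum_{t=1}^T\langle q_t,z_t^2\rangle\;.
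\end{equation}
Condition on the rounds before $t$, which determine $q_t$, $p_t$ and $m_t$.
Then $z_t(k)$ has mean $\ell_{k,J_t}-\ell_{m_t,J_t}$ and second moment at most
$\one{k\ne m_t}/p_t$.
So the $t$-th term on the left of~\eqref{eq:weights} has mean
$\sum_kq_t(k)\ell_{k,J_t}-\ell_{k^*,J_t}$, and $\langle q_t,z_t^2\rangle$ has mean at
most $(1-q_t(m_t))/p_t$.
Finally, $\ell_{I_t,J_t}$ has mean at most $\gamma+\sum_kq_t(k)\ell_{k,J_t}$.
Taking expectations in~\eqref{eq:weights} proves the lemma.
\end{proof}

The second lemma is the only place where easy games differ from hard ones.

\begin{lemma}[Unimodality]
\label{lem:unimodal}
If no breakpoint is blind, then $1-\max_kq_t(k)\le2p_t$ in every round.
\end{lemma}

\begin{proof}
Each estimate $\hl_\tau$ is a non-negative multiple of a column of $\bL$.
Hence there are $\lambda\ge0$ and $\theta\in[0,1]$ such that
$\sum_{\tau<t}\hl_\tau(k)=\lambda f_k(\theta)$ for all $k\in\underline{n}$.
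By (P3), $q_t(1)\le\dots\le q_t(m)\ge\dots\ge q_t(n)$ for some $m$.
Therefore
\[
 1-q_t(m)=\sum_{k=1}^{n-1}\min\bigl(q_t(k),q_t(k+1)\bigr)\le2q_t(\RR)\le2p_t\;,
\]
because by (P2) each pair $\{k,k+1\}$ contains a revealing action, and no action lies
in more than two pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:upper}]
For the first bound, take $\gamma=(\ln n/T)^{1/3}$ and $\eta=\gamma^2$.
As $p_t\ge\gamma$, Lemma~\ref{lem:weights} bounds the regret by
$\gamma T+(\ln n)/\eta+\eta T/\gamma=3\gamma T$.
For the second, take $\eta=\gamma=\sqrt{\ln n/(3T)}$.
Lemmas~\ref{lem:weights} and~\ref{lem:unimodal} bound the regret by
$\gamma T+(\ln n)/\eta+2\eta T=6\gamma T$.
These are the claimed values.
If either choice gives $\gamma>1$, the corresponding claim already follows from
$\Regret_T(G)\le T$.
\end{proof}

\section{Lower Bounds for Non-Trivial Games}
\label{section:lower}

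Fix an algorithm $A$ and a horizon $T\ge1$.
Let $\Prn_\theta$ and $\Exp_\theta$ refer to a run of $A$ against outcomes that are
independent of each other and of the randomness of $A$, and equal $2$ with
probability $\theta$.
Put $X_\theta=\sum_{t=1}^T\Delta_{I_t}(\theta)\ge0$.
The worst case over outcome sequences is at least the average, and $J_t$ is
independent of $I_t$.
Comparing $A$ with a fixed action that is optimal at $\theta$ therefore gives
\begin{equation}
\label{eq:average}
 \wcRegret_T(A,G)\ge\Exp_\theta[X_\theta]\qquad\text{for all }\theta\in[0,1]\;.
\end{equation}

The next theorem says that an algorithm that rarely looks at the outcome must have
large regret.

\begin{theorem}[Regret versus observations]
\label{theorem:lower}
Let $\rho$ be a breakpoint, let $w>0$ be the amount by which the slope of $f$ drops at
$\rho$, and let $\mu=\min(\rho,1-\rho)$.
If $v=\Exp_\rho\bigl[\sum_{t=1}^T\one{I_t\in\RR}\bigr]$, then
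\[
 \wcRegret_T(A,G)\ge\frac{cT}{\sqrt{1+v}}\;,\qquad\text{where }c=\frac{w\mu}{32}\;.
\]
\end{theorem}

We need one standard fact; see \cite[Lemma~11.6.1]{CT}.

\begin{pinsker}
If $P$ and $Q$ are distributions on a finite set and $B$ is an event, then
$|P(B)-Q(B)|\le\sqrt{D(P\,\|\,Q)/2}$, where
$D(P\,\|\,Q)=\sum_xP(x)\ln\bigl(P(x)/Q(x)\bigr)$.
\end{pinsker}

\begin{proof}[Proof of Theorem~\ref{theorem:lower}]
Let $\epsilon=\mu/(4\sqrt{1+v})$.
Bounding $f$ by the lines of the two pieces that meet at $\rho$ gives
$f(\rho-\epsilon)+f(\rho+\epsilon)\le2f(\rho)-w\epsilon$.
On the other hand, every action $i$ has
$f_i(\rho-\epsilon)+f_i(\rho+\epsilon)=2f_i(\rho)\ge2f(\rho)$.
Thus $\Delta_i(\rho-\epsilon)+\Delta_i(\rho+\epsilon)\ge w\epsilon$, and so
$X_{\rho-\epsilon}+X_{\rho+\epsilon}\ge w\epsilon T$ whatever actions are played.
We can therefore fix $\theta\in\{\rho-\epsilon,\rho+\epsilon\}$ such that the event
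$B=\{X_\theta\ge w\epsilon T/2\}$ has $\Prn_\rho[B]\ge1/2$.

Let $P_\rho$ and $P_\theta$ be the laws of the history of all $T$ actions and feedback
symbols under $\Prn_\rho$ and $\Prn_\theta$.
The history determines whether $B$ occurs.
It also determines the number $V_j$ of rounds in which outcome $j$ is revealed.
A possible history has $P_\theta$-probability $\pi\,(1-\theta)^{V_1}\theta^{V_2}$,
where $\pi$ is the probability that $A$ picks these actions when given these symbols.
The same formula, with the same $\pi$, holds for $\rho$.
Since $J_t$ is independent of $I_t$, we have $\Exp_\rho[V_1]=(1-\rho)v$ and
$\Exp_\rho[V_2]=\rho v$.
Hence
\[
 D(P_\rho\,\|\,P_\theta)
 =v\left((1-\rho)\ln\frac{1-\rho}{1-\theta}+\rho\ln\frac{\rho}{\theta}\right)
 \le\frac{v\epsilon^2}{\theta(1-\theta)}
 \le\frac{4v\epsilon^2}{\mu}\le\frac{\mu}{4}\le\frac18\;,
\]
where we used $\ln u\le u-1$ and then $\theta(1-\theta)\ge(\mu-\epsilon)/2\ge\mu/4$.
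By Pinsker's inequality, $\Prn_\theta[B]\ge1/4$.
Now~\eqref{eq:average} gives $\wcRegret_T(A,G)\ge w\epsilon T/8=cT/\sqrt{1+v}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{theorem:classification}]
Let $K\ge2$, and apply Theorem~\ref{theorem:lower} at a breakpoint $\rho$, taking a
blind one if there is any.
\begin{itemize}
\item \emph{Easy games.} Since $1+v\le2T$, we have $\wcRegret_T(A,G)\ge c\sqrt{T/2}$.
\item \emph{Hard games.} As $\rho$ is blind, $\delta=\min_{i\in\RR}\Delta_i(\rho)$ is
 positive.
 If $v\ge T^{2/3}$, then~\eqref{eq:average} at $\rho$ gives
 $\wcRegret_T(A,G)\ge\delta v\ge\delta T^{2/3}$.
 Otherwise $1+v\le2T^{2/3}$, and $\wcRegret_T(A,G)\ge cT^{2/3}/\sqrt2$.
\item \emph{Hopeless games.} Here $v=0$, so $\wcRegret_T(A,G)\ge cT$.
\end{itemize}
The constants $c$ and $\delta$ depend only on $G$, and $A$ was arbitrary.
Together with Theorem~\ref{theorem:upper}, this completes the proof of
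Theorem~\ref{theorem:classification}.
\end{proof}

\section{Discussion}
\label{section:discussion}

With two outcomes, exponential weights over the chain gathers enough information by
itself in every easy game.
There, forced exploration serves only to keep the estimates bounded.
Degenerate games are handled by adding revealing actions to the chain, which is the
modification conjectured in~\cite{ABPS}.

The argument has two limits.
First, like the classification theorem, it concerns expected regret.
The algorithm of~\cite{ABPS} also has a high-probability guarantee, and we make no
such claim for ours.
Second, unlike the proofs in~\cite{LS-clean,LS-info,LS-opt}, it does not treat more
than two outcomes.
An action may then reveal the outcome only in part, so that the loss estimates need
not be non-negative combinations of the columns of $\bL$, and the first step of
Lemma~\ref{lem:unimodal} is no longer available.
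It would be interesting to know whether some choice of estimates gives a similar
monotonicity of the weights in every easy game.

\end{document}
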